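\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}_F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
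\newcommand{\lto}{\longrightarrow}
\newcommand{\hgt}[1]{\langle #1\rangle}

\title[Schubert Eisenstein series and height zeta functions]{Schubert Eisenstein series and height zeta functions of arbitrary varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F70; Secondary 11F30, 11G50, 14M15}
\keywords{Schubert Eisenstein series, height zeta functions, Poisson summation}

\begin{document}

\begin{abstract}
A Schubert Eisenstein series is the part of an Eisenstein series indexed by the rational points of a Schubert variety. Bump and Choie conjectured that these series continue meromorphically in all parameters, and Choie and Getz obtained continuation in one parameter from a Poisson summation formula. We prove that over any global field the height zeta function of every projective variety is, up to an explicit factor, a Fourier coefficient of a Schubert Eisenstein series on some $\SL_N$. Consequently the conjecture fails over every global field, for almost all permutations. Over function fields rationality is undecidable, and no change of basic functions restores the degree bounds familiar from Poisson summation. For Schubert varieties in Grassmannians we prove the conjecture.
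\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we show that Schubert Eisenstein series are universal: the height zeta function of any projective variety over a global field occurs among their Fourier coefficients (see Theorem \ref{thm:univ}). Our motivation is the continuation conjecture of Bump and Choie \cite{BC}, and the approach to it through Poisson summation developed by Choie and Getz \cite{CG}. Universality refutes the conjecture over every global field, and it limits what a Poisson summation formula can achieve. The same calculation proves the conjecture for Grassmannians. We take up these three matters in turn.

\subsection{Schubert Eisenstein series and heights}

Let $F$ be a global field. The group $\GL_N$ acts on the right on row vectors, and $B$ denotes its upper triangular Borel subgroup. For $\mathbf{d}=(d_1,\dots,d_k)$ with $0<d_1<\dots<d_k<N$ let $\Fl_{\mathbf d}$ be the variety of flags $W=(W_1\subset\dots\subset W_k)$ in $F^N$ with $\dim W_j=d_j$. A Schubert variety is the closure of a $B$-orbit in $\Fl_{\mathbf d}$. Let $w_j\in\wedge^{d_j}F^N$ be a Pl\"ucker vector of $W_j$, and let $\|\cdot\|$ be the standard adelic norm (see \S\ref{ssec:norms}). For a subscheme $Y\subseteq\Fl_{\mathbf d}$ and $g\in\GL_N(\A)$ set
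\begin{align}\label{EY}
E_Y(g,s):=\sum_{W\in Y(F)}\prod_{j=1}^k\|w_jg\|^{-s_j}.
\end{align}
This converges absolutely when all $\re(s_j)$ are large.

If $Y=\Fl_{\mathbf d}$ then \eqref{EY} is a spherical degenerate Eisenstein series, with its parameter shifted by $\rho$ \cite{FMT}. If $Y$ is a Schubert variety it is a spherical \textbf{Schubert Eisenstein series}. For a closed subscheme $Z$ of a projective space, its value at $g=1$ is the \textbf{height zeta function}
$$
\zeta_Z(s):=\sum_{x\in Z(F)}H(x)^{-s},\qquad H(x):=\|x\|.
$$

Bump and Choie \cite{BC} continued the Schubert Eisenstein series of $\GL_3$ over $\QQ$ to all $s$, and conjectured that this is always possible. Choie and Getz \cite{CG} posed the problem for all global fields and all flag varieties $P\backslash G$. They treat varieties that are stable under left multiplication by a parabolic subgroup in which $P$ is maximal. For these they prove continuation and a functional equation in one variable, the others being fixed with large real part. Over number fields they assume a conjecture on poles of Eisenstein series. They ask to what extent continuation in all variables persists in general.

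To state our answer, let $m,d\geq2$ be integers and put
\begin{align}\label{params}
a=m^{d-1}+1,\qquad n=am,\qquad N=3n,\qquad \mathbf d=(a,n+a,2n+a).
\end{align}
Let $U<\SL_N$ be the group of block upper unitriangular matrices with $n\times n$ blocks $u_{ij}$, and let $[U]=U(F)\backslash U(\A)$. Fix a nontrivial character $\psi$ of $F\backslash\A$. Fix also an idele $\mathfrak c$, trivial at archimedean places, such that $z\mapsto\psi_v(\mathfrak c_vz)$ has conductor $\OO_v$ at each nonarchimedean place. Set
\begin{align}\label{Psi}
\Psi(u):=\psi(\tr u_{12}+\tr u_{23}),\qquad g_0:=\diag(\mathfrak cI_n,I_n,\mathfrak c^{-1}I_n).
\end{align}

\begin{thm}\label{thm:univ}
There are a Schubert variety $X=X_{m,d}\subseteq\Fl_{\mathbf d}$ and a nonzero meromorphic function $C(s)$ on $\CC^3$ with the following property. For every hypersurface $Z\subset\PP^{m-1}$ of degree $d$ over $F$ there is a $\gamma\in\SL_N(F)$ such that
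\begin{align}\label{main}
\int_{[U]}E_X(\gamma ug_0,s)\overline\Psi(u)\,du=C(s)\,\zeta_Z\big(a(s_1+s_2+s_3-2n)\big)
\end{align}
whenever the $\re(s_j)$ are sufficiently large.
\end{thm}

\noindent A hypersurface here is the zero scheme of any nonzero form. Every projective variety has the same rational points as a hypersurface (Lemma \ref{lem:norm}), so all height zeta functions occur. The factor $C(s)$ is computed in \eqref{C}. Over a function field the left side of \eqref{main} is a finite linear combination of values of $E_X$.

The mechanism is easy to describe. A Schubert variety imposes conditions with respect to a single flag. But a flag in $F^n\oplus F^n\oplus F^n$ induces three unrelated flags on the summands, and the character $\Psi$ identifies the summands with each other. The Fourier coefficient therefore becomes a sum over the intersection of three Schubert varieties in arbitrary relative position. Such an intersection can be anything.

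For a compactly supported complex measure $\mu$ on $\SL_N(\A)$ write
$$
E_X(\mu,s):=\int E_X(g,s)\,d\mu(g).
$$
In the language of \cite{CG} this is the value at the identity of the Schubert Eisenstein series of a holomorphic section. Call $X$ \textbf{continuable} if $E_X(\mu,s)$ extends meromorphically to $\CC^k$ for every $\mu$. This would follow from meromorphic continuation in the usual sense, that is, locally uniformly in $g$. Over a function field it is equivalent to the continuation of $E_X(g,s)$ for each individual $g\in\SL_N(\A)$.

\begin{thm}\label{thm:false}
Let $F$ be any global field.
\begin{enumerate}
\item There are $X=X_{3,d}$ with $d\leq5$ and $\mu$ such that $E_X(\mu,s)$ is meromorphic for $\re(s_1+s_2+s_3)>2n$ and does not continue meromorphically across any point of the boundary.
\item There is an $N_0\leq738$ such that, among the $N!$ Schubert varieties in the full flag variety of $\SL_N$, the proportion that are continuable is at most
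$$
(1-1/N_0!)^{\lfloor N/N_0\rfloor}.
$$
\end{enumerate}
\end{thm}

Over a function field with constant field $\FF_q$, Eisenstein series are rational in the $q^{-s_j}$. For Schubert Eisenstein series one cannot even decide when this happens:

\begin{thm}\label{thm:undec}
Let $F$ be a function field. There is no algorithm which, given $m,d$ and $\gamma,\gamma'\in\SL_N(F)$, decides whether
\begin{align}\label{diff}
\int_{[U]}\big(E_{X_{m,d}}(\gamma ug_0,s)-E_{X_{m,d}}(\gamma'ug_0,s)\big)\overline\Psi(u)\,du
\end{align}
is a rational function of the $q^{-s_j}$. Nor is there one that decides whether \eqref{diff} extends meromorphically to $\CC^3$.
\end{thm}

\begin{rems}\leavevmode
\begin{enumerate}
\item The second assertion holds, with the same proof, over any number field for which Hilbert's tenth problem has a negative answer. For $\QQ$ this is the result of the preprint \cite{Ope}.
\item Multiplying $E_X$ by a function of $s$ cannot repair Theorem \ref{thm:false}(1). Indeed, the quotient of two of the coefficients \eqref{main} is a quotient of height zeta functions, and we may take the second hypersurface to have exactly one rational point.
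\item We have made no attempt to minimize $N$.
\end{enumerate}
\end{rems}

\subsection{Poisson summation}\label{ssec:PS}

The Poisson summation conjecture \cite{BK,Sak} suggests that on a singular variety one should count rational points with weights, given by a basic function adapted to the singularities. One might hope that the right weights give a Poisson summation formula on the whole affine cone over a Schubert variety, completing the partial formula of \cite{CG}. Our next result is an obstruction that does not depend on the weights.

Let $F$ be a function field, take all $s_j$ equal to a single variable $s$, and put $T=q^{-s}$. A \textbf{weight} on a Schubert variety $X$ is a family of $B(\OO_v)$-invariant functions
$$
\omega_v:X^{\sm}(F_v)\lto\CC[[T^{\deg v}]]
$$
with constant term $1$ on $X^{\sm}(\OO_v)$. For example, consider a $B(\OO_v)$-invariant function on the cone that is supported on integral points and equals $1$ on primitive points with smooth reduction. Its Mellin transform is such an $\omega_v$ times the spherical section. Given a place $v_0$ with residue field $\FF_{v_0}$, a function $\varphi$ on $X(\FF_{v_0})$, and $b\in B(\A)$, set
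$$
E^\omega(b,\varphi):=\sum_{W\in X^{\sm}(F)}\varphi\big(\overline{Wb_{v_0}}\big)\prod_v\omega_v(Wb_v)\prod_j\|w_jb\|^{-s}\in\CC((T)).
$$
The bar denotes reduction.

If $X$ is a projective space and $\omega=1$, Poisson summation shows that for fixed $b$ this is a rational function of degree $O(\deg v_0)$. One would expect the same of any Poisson summation formula, since the Fourier transform of a function of prime level should have poles of bounded order.

\begin{thm}\label{thm:weights}
Let $F$ be a function field. There are a Schubert variety $X$, a finite set $\mathcal B\subset B(\A)$ and a constant $c>0$ with the following property. For every weight $\omega$ and every place $v_0$ of sufficiently large degree, there are $\varphi$ and $b\in\mathcal B$ such that $E^\omega(b,\varphi)$ is not a rational function of degree at most $\exp(c\deg v_0)$.
\end{thm}

\noindent This concerns cones over general Schubert varieties. It says nothing against the Poisson summation conjecture for spherical varieties.

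\subsection{Grassmannians}

The flags in Theorem \ref{thm:univ} have three steps. For flags with one step the conjecture is true, however singular the Schubert variety may be. Let $\chi$ be a unitary character of $F^\times\backslash\A^\times$. Let $\phi$ be a function on the adelic points of the punctured Pl\"ucker cone over $\Gr(a,N)$ that is finite under the standard maximal compact subgroup and satisfies $\phi(zw)=\chi(z)\phi(w)$. Here $0<a<N$ are arbitrary.

\begin{thm}\label{thm:Gr}
For every Schubert variety $X\subseteq\Gr(a,N)$ the series
$$
\sum_{W\in X(F)}\phi(wg)\|wg\|^{-s}
$$
continues meromorphically to $\CC$, locally uniformly in $g\in\GL_N(\A)$. If $F$ is a function field it is a rational function of $q^{-s}$.
\end{thm}

Points of bounded height on these varieties were studied by Thunder \cite{Thu}. They are equivariant compactifications of vector groups, and our proof starts from the Fourier expansion used for such varieties by Chambert-Loir and Tschinkel \cite{CLT}. The general theory of loc.~cit.~continues the contribution of the open orbit only a bounded distance past the abscissa of convergence. We do not know what happens for flags with two steps.

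\subsection{Outline}

In \S\ref{sec:prelim} we collect the geometry and the facts on Eisenstein series that we need. The realization of a hypersurface as a triple intersection (Lemma \ref{lem:triple}) is modeled on the universality of quiver Grassmannians, for which see Reineke \cite{Rei} and Ringel \cite{Rin}. We give a direct construction in order to keep track of heights.

In \S\ref{sec:Jac} we evaluate and continue a family of Jacquet integrals. The argument is a form of the root exchange of Jacquet and Shalika \cite{JS} and of Ginzburg, Rallis and Soudry \cite{GRS}. Theorem \ref{thm:univ} is proved in \S\ref{sec:FC}. The character $\Psi$ is the one that appears in the generalized doubling method \cite{CFGK}. For Fourier coefficients of the full degenerate Eisenstein series see \cite{Cai}. What is new here is the effect of $\Psi$ on Schubert conditions.

We deduce Theorems \ref{thm:false} and \ref{thm:undec} in \S\ref{sec:proofs}, Theorem \ref{thm:weights} in \S\ref{sec:weights}, and Theorem \ref{thm:Gr} in \S\ref{sec:Gr}.

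\section{Preliminaries}\label{sec:prelim}

\subsection{Norms and measures}\label{ssec:norms}

Absolute values are normalized so that the product formula holds. On a space with a standard basis, $\|\cdot\|_v$ is the maximum norm if $v$ is nonarchimedean, the Euclidean norm if $v$ is real, and the square of the Hermitian norm if $v$ is complex. We put $\|\cdot\|=\prod_v\|\cdot\|_v$. The standard maximal compact subgroup $K<\GL_N(\A)$ preserves these norms on all exterior powers. For $g\in\GL_N(\A)$ let $\hgt g_v$ be the maximum of $1$ and the absolute values of the entries of $g_v$ and $g_v^{-1}$, and let $\hgt g=\prod_v\hgt g_v$. We write $\A^\infty$ for the nonarchimedean adeles, so $\A^\infty=\A$ for a function field.

Unipotent adelic groups carry the measure that gives the automorphic quotient volume $1$. If $\Omega$ is a finite set and $R\subset\Omega\times\Omega$ is a strict partial order, $U_R<\GL(F^\Omega)$ is the group of matrices with diagonal entries $1$ and all other entries supported on $R$.

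\subsection{Graded flags}

Write $F^N=V_1\oplus\dots\oplus V_l$, where the $V_i$ are spanned by consecutive standard basis vectors. Let $Q=LU_Q\geq B$ be the corresponding parabolic subgroup. A flag $W$ is \textbf{graded} if $W_j=\bigoplus_i(W_j\cap V_i)$ for all $j$. Any flag $W$ has an associated graded flag $\gr W$ with respect to the filtration stabilized by $Q$, and $\gr(Wuh)=(\gr W)h$ for $u\in U_Q$ and $h\in L$. The map $\gr$ is a morphism on each $Q$-orbit.

\begin{lem}\label{lem:graded}
Each $U_Q(F)$-orbit in $\Fl_{\mathbf d}(F)$ contains exactly one graded flag. If $W$ is a coordinate flag, then $\overline{WB}\cap WQ$ is open in $\overline{WB}$ and equals $\gr^{-1}\big(\overline{W(B\cap L)}\big)$.
\end{lem}

\begin{proof}
By the Bruhat decomposition any rational flag is $W'hu$ with $W'$ a coordinate flag, $h\in L(F)$ and $u\in U_Q(F)$. The flag $W'h$ is graded. It is the only graded flag in its orbit because $\gr$ is $U_Q$-invariant. Openness holds because $WQ$ is open in its closure. The intersection lies in the stated inverse image by continuity of $\gr$. Conversely, the inverse image is $\overline{W(B\cap L)}U_Q$, which lies in $\overline{WB}$.
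\end{proof}

\subsection{Triple intersections}

\begin{lem}\label{lem:norm}
Given finitely many proper closed subschemes of $\PP^{m-1}$, one can compute hypersurfaces of a common degree $d\geq2$ with the same $F$-points.
\end{lem}

\begin{proof}
Fix an irreducible binary quadratic form $\nu$ over $F$. Taking powers, we may assume that two given nonzero forms $\Phi_1,\Phi_2$ have equal degree. Their common rational zeros are then the rational zeros of $\nu(\Phi_1,\Phi_2)$. Repeat, and take powers at the end.
\end{proof}

\noindent Projective space itself is a hyperplane in a larger one, with the same height.

Let $a$ and $n$ be as in \eqref{params}. Identify $F^n$ with $F^m\otimes F^a$ by a bijection of standard bases. For $x\in\PP^{m-1}(F)$ let $A_x:=x\otimes F^a\in\Gr(a,n)(F)$. Up to sign, the nonzero Pl\"ucker coordinates of $A_x$ are those of the tensor $x^{\otimes a}$. Hence its height is
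\begin{align}\label{HA}
H(A_x)=H(x)^a.
\end{align}

\begin{lem}\label{lem:triple}
There are Schubert varieties $X_1,X_2,X_3\subseteq\Gr(a,n)$, depending only on $m$ and $d$, with the following property. For every hypersurface $Z\subset\PP^{m-1}$ of degree $d$ one can compute $\gamma_1,\gamma_2,\gamma_3\in\SL_n(F)$ such that
$$
(X_1\gamma_1\cap X_2\gamma_2\cap X_3\gamma_3)(F)=\{A_x:x\in Z(F)\}.
$$
\end{lem}

\begin{proof}
Let $\Phi$ be the form defining $Z$ and let $\Sigma\subset(F^m)^{\otimes d}$ be the space of symmetric tensors. There is a nonzero linear form on $\Sigma$ sending $x^{\otimes d}$ to $\Phi(x)$. Let $\Sigma_\Phi$ be its kernel. Let $\mathbf 1=e_1+\dots+e_a$, and fix a surjection $\pi:F^a\to(F^m)^{\otimes(d-1)}$ with kernel $F\mathbf 1$, defined over the prime field. Put
$$
\Lambda:=(1\otimes\pi)^{-1}(\Sigma_\Phi)\supset F^m\otimes\mathbf 1.
$$
Consider three systems of conditions on $A\in\Gr(a,n)$:
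\begin{enumerate}
\item $\dim A\cap\big(F^m\otimes(Fe_1+\dots+Fe_j)\big)\geq j$ for all $j$;
\item $\dim A\cap\big(F^m\otimes(Fe_j+\dots+Fe_a)\big)\geq a+1-j$ for all $j$;
\item $\dim A\cap(F^m\otimes\mathbf 1)\geq1$ and $\dim A\cap\Lambda\geq2$.
\end{enumerate}
Each system refers to one partial flag, whose dimensions depend only on $m$ and $d$. Thus the $i$th system defines $X_i\gamma_i$, where $X_i$ is a Schubert variety independent of $\Phi$ and $\gamma_i$ carries the $B$-stable partial flag of that type to the given one.

Suppose $A$ satisfies all three. The two subspaces of $A$ in (1) and (2) have dimensions adding up to more than $a$. Hence $A$ meets each $F^m\otimes e_j$ nontrivially, and so $A=\bigoplus_jF(x_j\otimes e_j)$. The first half of (3) makes the $x_j$ proportional. Thus $A=A_x$ for some $x$. Conversely every $A_x$ satisfies (1), (2) and the first half of (3).

The second half of (3) holds for $A_x$ exactly when $\Sigma_\Phi$ contains a nonzero tensor $x\otimes y$. A symmetric tensor divisible by $x$ in the first factor is divisible by $x$ in every factor, so it is a multiple of $x^{\otimes d}$. The condition is therefore $\Phi(x)=0$.
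\end{proof}

\subsection{Eisenstein series}\label{ssec:ES}

Let $\Omega$ be a set with $N$ elements and let $G=\GL(F^\Omega)$. For a total order $\prec$ on $\Omega$ let $p_\prec(x)\in\{1,\dots,N\}$ be the position of $x$. Fix unitary Hecke characters $\chi_x$. For $\lambda\in\CC^\Omega$ let $I_\prec(\lambda)$ be the space of smooth functions on $G(\A)$ such that
$$
f(u\,\diag(z_x)g)=\prod_x\chi_x(z_x)|z_x|^{p_\prec(x)-\lambda_x}f(g)
$$
for all $u$ that are lower unitriangular with respect to $\prec$. A section is standard if its restriction to $K$ does not depend on $\lambda$. Spherical sections are normalized to be $1$ on $K$.

Let $\mathcal E(g,s)$ be defined for $g\in G(\A)$ and $s\in\CC^k$ with all $\re(s_j)$ large. Assume that it is right invariant under a fixed compact open subgroup of $G(\A^\infty)$. For a function field we call $\mathcal E$ a \textbf{meromorphic family} if there is a nonzero polynomial $D$ in the $q^{-s_j}$ such that $D\mathcal E(g,\cdot)$ is a Laurent polynomial for each $g$. For a number field we require instead a meromorphic continuation to $\CC^k$ of the following kind. Near each point there are a holomorphic $D\not\equiv0$ and an $r>0$ such that $D\mathcal E$ is smooth in $g$, holomorphic in $s$, and
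\begin{align}\label{umg}
|D(s)\,\partial\mathcal E(g,s)|\ll_\partial\hgt g^r
\end{align}
for all $\partial$ in the universal enveloping algebra of $G(F_\infty)$, acting on the right.

We use the following standard facts. In local statements $v$ is nonarchimedean, the $\chi_x$ are trivial, $\OO_v$ has volume $1$, the additive character has conductor $\OO_v$, and $\zeta_v$ is the local zeta factor.

\begin{enumerate}
\item[(E1)] Let $\prec'$ be another total order and $R=\{(x,y):x\prec y,\ y\prec'x\}$. If $\re(\lambda_x-\lambda_y)>1$ on $R$, then $Mf(g)=\int_{U_R(\A)}f(ug)\,du$ converges absolutely and maps $I_\prec(\lambda)$ to $I_{\prec'}(\lambda)$. Locally it sends the spherical section to
$$
\prod_{(x,y)\in R}\frac{\zeta_v(\lambda_x-\lambda_y)}{\zeta_v(1+\lambda_x-\lambda_y)}
$$
times the spherical section. Globally the factor is a nonzero constant times the same ratio of completed zeta functions \cite[II.1.6]{MW}, \cite{Lan}.
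\item[(E2)] Let $f$ be the local spherical section. Its integral over the $\prec$-upper unitriangular group, against the standard generic character, is $\prod_{x\prec y}\zeta_v(1+\lambda_x-\lambda_y)^{-1}$ \cite[Theorem 5.4]{CS}.
\item[(E3)] Let $f$ be standard and $K$-finite. Then $Mf$ is a finite sum of standard $K$-finite sections with meromorphic coefficients, and the Eisenstein series of $f$ is a meromorphic family in $\lambda$. The singularities lie along root hyperplanes, and over a function field all these functions are rational \cite[Theorem 2.3]{BL}, \cite[IV.1]{MW}.
\item[(E4)] For the full flag variety $Y$ of $\GL_N$ the series $E_Y(g,s)$ converges if all $\re(s_j)>2$. Normalize it to have trivial central character and take all $s_j=2+\epsilon$. Then $\epsilon^{N-1}E_Y$ tends to a positive constant independent of $g$ as $\epsilon\to0^+$. This is due to Langlands (see \cite[\S2]{FMT}) and, for function fields, to Harder \cite{Har}.
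\end{enumerate}

\section{The Jacquet integrals $J(g,s)$}\label{sec:Jac}

\subsection{Admissible data}

Let $\beta:\Omega\to\{1,\dots,k+1\}$ be a surjection, let $t:\Omega\to\ZZ$ be a function, and let $R$ be a strict partial order on $\Omega$. We call the fibers of $t$ \textbf{chains}. The triple $(\beta,t,R)$ is \textbf{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] The map $\beta$ sends each chain bijectively onto an interval. We write $x^+$ for the element of the chain of $x$ with $\beta(x^+)=\beta(x)+1$, when there is one.
\item[(A2)] Every $(x,y)\in R$ has $\beta(x)<\beta(y)$. Every pair with $\beta(x)<\beta(y)$ and $t(x)\geq t(y)$ lies in $R$.
\item[(A3)] If $(x,y)\in R$ and $t(x)<t(y)$, then $x^+$ exists.
\end{enumerate}
Fix such a triple. Then $\Psi(u):=\psi(\sum_xu_{xx^+})$ is a character of $U_R(\A)$. Let $w_j=\bigwedge_{\beta(x)\leq j}e_x$ and
$$
f_s(g):=\phi(g)\prod_{j=1}^k\|w_jg\|^{-s_j}.
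$$
Here $\phi$ is $K$-finite, and it transforms on the left under the stabilizer of the flag by unitary Hecke characters of the determinants of the blocks. The spherical case is $\phi=1$. Define
\begin{align}\label{J}
J(g,s):=\int_{U_R(\A)}f_s(ug)\overline\Psi(u)\,du.
\end{align}
This converges absolutely for large $\re(s_j)$, since $\sum_{\delta\in U_R(F)}|f_s(\delta ug)|$ is dominated by an Eisenstein series and $[U_R]$ is compact.

Let $\prec$ be the lexicographic order by $(\beta,t)$ and let $\prec'$ be the lexicographic order by $(t,\beta)$. Then $f_s\in I_\prec(\lambda)$, where
\begin{align}\label{lambda}
\lambda_x=\sum_{j\geq\beta(x)}s_j+p_\prec(x).
\end{align}
Split $R$ into $R_-$, $R_0$, $R_+$ according as $t(x)>t(y)$, $t(x)=t(y)$, or $t(x)<t(y)$. Let $U_-,U_0,U_+$ be the corresponding groups. By (A2), $R_-$ is exactly the set of pairs with $x\prec y$ and $y\prec'x$. So integration over $U_-$ is the operator $M$ of (E1). Multiplication $U_-\times U_0\times U_+\to U_R$ is a measure preserving bijection, and $\Psi$ is trivial on $U_\pm$. Hence
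\begin{align}\label{factor}
J(g,s)=\int_{U_+(\A)}\WW(ug,s)\,du,\qquad \WW(g,s):=\int_{U_0(\A)}Mf_s(ug)\overline\Psi(u)\,du.
\end{align}

Finally let $\lhd$ be the lexicographic order by $(t,-\beta)$, and let $U^\flat$ be the lower unitriangular group for $\lhd$. It is the semidirect product of $U_0$ and the group $U^\downarrow$ supported on the pairs with $t(x)>t(y)$. We extend $\Psi$ from $U_0$ to $U^\flat$ trivially on $U^\downarrow$.

\begin{lem}\label{lem:W}
The function $\WW$ is a meromorphic family, and $\WW(ug,s)=\Psi(u)\WW(g,s)$ for $u\in U^\flat(\A)$.
\end{lem}

\begin{proof}
Let $L_0$ be the product of the general linear groups of the chains. The function $Mf_s\in I_{\prec'}(\lambda)$ is left invariant under $U^\downarrow(\A)$, which $L_0$ normalizes. This gives the second assertion.

Let $B_0<L_0$ be the lower triangular Borel subgroup for $\prec'$. Its opposite has unipotent radical $U_0$, and $\Psi$ is generic on $U_0$. Therefore $\WW$ is the $\Psi$-coefficient along the compact quotient $[U_0]$ of
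$$
\sum_{\delta\in B_0(F)\backslash L_0(F)}Mf_s(\delta g).
$$
Write $G(\A)=U^\downarrow(\A)L_0(\A)K$. This sum is then a finite combination of Eisenstein series on $L_0$, with coefficients that are meromorphic in $s$ and $K$-finite on $K$. By (E3) it is a meromorphic family. The restriction to \eqref{lambda} is legitimate because $\lambda_x-\lambda_y$ is a nonconstant function of $s$ for every $(x,y)\in R_-\cup R_0$.
\end{proof}

For $u\in U_+(F_v)$ write $u=u'\diag(z_x)\kappa$ with $u'\in U^\flat(F_v)$ and $\kappa\in K_v$, and put
$$
\delta_v(u):=\max\big(1,\max_x|z_x/z_{x^+}|_v\big).
$$

\begin{lem}\label{lem:Iwasawa}
Every entry of $u\in U_+(F_v)$ satisfies $|u_{xy}|_v\leq\delta_v(u)^{N^2}$.
\end{lem}

\begin{proof}
The vector $e_xu\kappa^{-1}$ has $x$-coordinate $z_x$, so $|z_x|_v\leq\|e_xu\|_v$. If $x$ is last in its chain then $e_xu=e_x$ by (A3), so $|z_x|_v\leq1$. Moving down each chain gives $|z_x|_v\leq\delta_v(u)^N$ for all $x$. Hence
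$$
\Big\|\bigwedge_{x'\unlhd x}e_{x'}u\Big\|_v=\prod_{x'\unlhd x}|z_{x'}|_v\leq\delta_v(u)^{N^2}.
$$
Since $u$ is upper unitriangular for $\lhd$, each $u_{xy}$ with $x\lhd y$ is, up to sign, a coordinate of this wedge.
\end{proof}

\subsection{The unramified setting}

\begin{prop}\label{prop:unram}
Assume $\phi=1$. With the local conventions of \S\ref{ssec:ES}, the local analogue of \eqref{J} at $g=1$ is
$$
\prod_{(x,y)\in R_-}\frac{\zeta_v(\lambda_x-\lambda_y)}{\zeta_v(1+\lambda_x-\lambda_y)}\prod_{(x,y)\in R_0}\frac1{\zeta_v(1+\lambda_x-\lambda_y)}.
$$
\end{prop}

\begin{proof}
The local function $\WW_v$ is right $K_v$-invariant. Translating by the integral points of the root group of $(x,x^+)$ shows that $\WW_v(\diag(z_x))=0$ unless all $|z_x/z_{x^+}|_v\leq1$. By Lemma \ref{lem:Iwasawa} the restriction of $\WW_v$ to $U_+(F_v)$ is therefore supported on $U_+(\OO_v)$. So the local form of \eqref{factor} equals $\WW_v(1)$. Now apply (E1), and (E2) on each chain.
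\end{proof}

\subsection{The adelic setting}

\begin{prop}\label{prop:mero}
The function $J(g,s)$ is a meromorphic family.
\end{prop}

\begin{proof}
Let $u=u'\diag(z_x)\kappa\in U_+(\A)$, and let $e_{xy}$ denote a matrix unit. For $h\in F_v$, Lemma \ref{lem:W} gives
\begin{align}\label{shift}
\WW\big(ug\cdot(\kappa g)^{-1}(1+he_{xx^+})(\kappa g),s\big)=\psi_v(hz_x/z_{x^+})\WW(ug,s).
\end{align}
Suppose $v$ is nonarchimedean. There is an $\epsilon_v>0$, equal to $1$ for almost all $v$, such that the translation on the left fixes $\WW$ when $|h|_v\leq\epsilon_v\hgt g_v^{-2}$. Hence $\WW(ug,s)=0$ unless
\begin{align}\label{support}
\delta_v(u)\leq C_v\hgt g_v^2,
\end{align}
where $C_v=1$ for almost all $v$. By Lemma \ref{lem:Iwasawa} this confines the nonarchimedean part of $u$ to a compact set. The volume of this set, and the size of $\hgt u$ on it, are bounded by a constant times a power of $\hgt g$. Over a function field, \eqref{factor} is thus a finite sum and we are done.

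Over a number field, work near a point of $\CC^k$ with $D$ and $r$ as in \eqref{umg} for $\WW$. Identity \eqref{shift} and the restriction \eqref{support} also hold for $\partial\WW$. Differentiating \eqref{shift} repeatedly at $h=0$ gives, for every $l>0$,
$$
|D(s)\,\partial\WW(ug,s)|\ll_{\partial,l}\Big(\max_{v|\infty}\delta_v(u)\Big)^{-l}\hgt g^{2l+r}\hgt u^r.
$$
By Lemma \ref{lem:Iwasawa} we can choose $l$, depending only on $r$, $N$ and $F$, so that the right side is integrable over $U_+(F_\infty)$. Thus the integral in \eqref{factor} and all its derivatives converge locally uniformly after multiplication by $D$. They satisfy \eqref{umg} with an exponent independent of $\partial$.
\end{proof}

\section{The Fourier coefficient along $U$}\label{sec:FC}

Let $0<a<n$ be arbitrary, let $N=3n$ and $\mathbf d=(a,n+a,2n+a)$, and keep the notation \eqref{Psi}. Write $F^N=V_1\oplus V_2\oplus V_3$ with $V_i=F^n$, and let $Q=LU$ be the corresponding parabolic subgroup. For $A_1,A_2,A_3\in\Gr(a,n)$ define the graded flag
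$$
W(A_1,A_2,A_3):=\big(A_1\subset V_1\oplus A_2\subset V_1\oplus V_2\oplus A_3\big),
$$
and abbreviate $W(A):=W(A,A,A)$. Let $U_W$ be the stabilizer of $W$ in $U$.

\begin{lem}\label{lem:relevant}
Let $W\in\Fl_{\mathbf d}(F)$ be graded. Then $\Psi$ is trivial on $U_W(\A)$ if and only if $W=W(A)$ for some $A$.
\end{lem}

\begin{proof}
Put $W_0=0$, $W_4=F^N$, and $W_j^i=W_j\cap V_i\subseteq F^n$. The group $U_W$ is defined by the linear conditions $W_j^iu_{ii'}\subseteq W_j^{i'}$. So $\Psi$ is trivial on $U_W(\A)$ exactly when $\tr u_{12}+\tr u_{23}$ vanishes on $U_W(F)$.

Assume this. Let $i\in\{1,2\}$, let $\xi$ be a linear form on $F^n$ that kills $W_{j-1}^i$, and let $y\in W_j^{i+1}$. Take $u_{i,i+1}$ to be the map $x\mapsto\xi(x)y$, and take the other off-diagonal blocks to be zero. This element lies in $U_W$, so $\xi(y)=0$. Therefore
$$
W_j^{i+1}\subseteq W_{j-1}^i\qquad(i=1,2;\ 1\leq j\leq4).
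$$
The case $j=1$ shows that $W_1$ is a subspace $A$ of $V_1$. The case $j=2$ gives $W_2\subseteq V_1\oplus A$, with equality by dimension. The case $j=3$ gives $W_3=V_1\oplus V_2\oplus A$ in the same way.

Conversely, the stabilizer of $W(A)$ is given by
\begin{align}\label{stab}
u_{12},u_{23}\in\mathrm{Hom}(F^n/A,A),\qquad u_{13}=0,
\end{align}
and these blocks have trace zero.
\end{proof}

Let $A_0$ be spanned by the first $a$ basis vectors of $F^n$. Index the basis of $F^N$ by $\Omega=\{1,2,3\}\times\{1,\dots,n\}$. For $x=(i,t)$ write $i(x)=i$ and $t(x)=t$, and set
$$
\beta(x)=\begin{cases}i&\textrm{if }t\leq a,\\ i+1&\textrm{if }t>a,\end{cases}\qquad R=\{(x,y):i(x)<i(y),\ \beta(x)<\beta(y)\}.
$$
This triple is admissible. Condition (A1) is clear. Condition (A2) holds because $\beta-i$ is a nondecreasing function of $t$, and (A3) holds because $i(x)<3$ for $(x,y)\in R$. The flag defined by $\beta$ is $W(A_0)$, we have $U=U_{W(A_0)}\ltimes U_R$, and the two meanings of $\Psi$ agree. Let $J$ be the spherical integral \eqref{J} for these data and put
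$$
C(s):=J(g_0,s).
$$
Let $\zeta_F$ be the product of the $\zeta_v$ over the nonarchimedean places, and let
\begin{align*}
\mathcal Z(s):=\prod_{l=0}^{a-1}\zeta_F(s_1-l)\zeta_F(s_1+s_2-n-l)&\prod_{l=0}^{n-1}\zeta_F(s_2-l)\\
\times&\prod_{l=0}^{n-a-1}\zeta_F(s_3-l)\zeta_F(s_2+s_3-n-l).
\end{align*}

\begin{lem}\label{lem:C}
The function $C$ is meromorphic on $\CC^3$ and is not identically zero. There is a constant $c_F>0$ such that
\begin{align}\label{C}
C(s)=c_F|\mathfrak c|^{-as_1-ns_2-(n-a)s_3}\frac{J_\infty(s)}{\mathcal Z(s)},
\end{align}
where $J_\infty(s)$ is the archimedean part of $J(1,s)$, interpreted as $1$ for a function field.
\end{lem}

\begin{proof}
Meromorphy follows from Proposition \ref{prop:mero}. The substitution $u\mapsto g_0ug_0^{-1}$ produces the power of $|\mathfrak c|$ and a positive constant, and it puts every nonarchimedean place in the setting of Proposition \ref{prop:unram}. By \eqref{lambda} we have $\lambda_x=\nu_{\beta(x)}+t(x)$, where
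$$
(\nu_1,\nu_2,\nu_3,\nu_4)=(s_1+s_2+s_3,\ s_2+s_3+a,\ s_3+n+a,\ 2n).
$$
On the four fibers of $\beta$ the function $t$ runs through the intervals $T_1=[1,a]$, $T_2=T_3=[1,n]$ and $T_4=[a+1,n]$. Fix $x$ and $j>\beta(x)$. If $t(x)\notin T_j$ there is no $(x,y)\in R_-\cup R_0$ with $\beta(y)=j$. Otherwise the factors attached to these pairs telescope to
$$
\zeta_v\big(\nu_{\beta(x)}-\nu_j+t(x)-\min T_j+1\big)^{-1}.
$$
Multiplying over $x$ and $j$ gives \eqref{C}.

It remains to show that $J_\infty\not\equiv0$. For $u\in U_R(F_v)$ and $(x,y)\in R$, the vector $w_{\beta(x)}u$ has coordinates $1$ and $\pm u_{xy}$. Hence $f_{(1,1,1)}$ attains its maximum on $U_R(F_\infty)$ only at the identity, and it tends to zero at infinity. It follows that $J_\infty(r,r,r)/\int_{U_R(F_\infty)}f_{(r,r,r)}\to1$ as $r\to+\infty$.
\end{proof}

\begin{thm}\label{thm:FC}
Let $X_1,X_2,X_3\subseteq\Gr(a,n)$ be Schubert varieties. There is a Schubert variety $X\subseteq\Fl_{\mathbf d}$ such that for all $\gamma=\diag(\gamma_1,\gamma_2,\gamma_3)$ with $\gamma_i\in\SL_n(F)$ and all sufficiently large $\re(s_j)$ one has
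$$
\int_{[U]}E_X(\gamma ug_0,s)\overline\Psi(u)\,du=C(s)\sum_{A\in(X_1\gamma_1\cap X_2\gamma_2\cap X_3\gamma_3)(F)}H(A)^{2n-s_1-s_2-s_3}.
$$
\end{thm}

\begin{proof}
Let $A_i$ be the coordinate subspace in the open cell of $X_i$, and let $X$ be the closure of $W(A_1,A_2,A_3)B$. We have $E_X(\gamma g,s)=E_{X\gamma}(g,s)$, and $X\gamma$ is stable under $U$. By Lemma \ref{lem:graded}, $W(A)$ lies in $X\gamma$ exactly when $A$ lies in all three $X_i\gamma_i$.

Break the sum over $(X\gamma)(F)$ into $U(F)$-orbits, represented by graded flags $W$, and unfold. The group $U_W(\A)$ fixes the Pl\"ucker vectors of $W$. So the orbit of $W$ contributes zero unless $\Psi$ is trivial on $U_W(\A)$. By Lemma \ref{lem:relevant} only the flags $W(A)$ remain.

Let $\Delta:\SL_n\to L$ be the diagonal embedding. Its image preserves $\Psi$. If $A=A_0\delta$ with $\delta\in\SL_n(F)$, then conjugation by $\Delta(\delta)$ shows that $W(A)$ contributes $J(\Delta(\delta)g_0,s)$.

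Write $\delta=p\kappa$ in $\SL_n(\A)$, where $p$ stabilizes $A_0$ and $\kappa$ lies in the maximal compact subgroup. Let $z$ be the determinant of $p$ on $A_0$, so that $|z|=H(A)$. The element $\Delta(p)$ multiplies each of $w_1,w_2,w_3$ by $z$. The map $y\mapsto pyp^{-1}$ has determinant $1$ on all $n\times n$ matrices and determinant $z^{-n}$ on $\mathrm{Hom}(F^n/A_0,A_0)$. By \eqref{stab}, conjugation by $\Delta(p)$ therefore multiplies the measure on $U_{W(A_0)}(\A)\backslash U(\A)$ by $|z|^{2n}$. Since $\Delta(\kappa)\in K$ commutes with $g_0$, we obtain
\[
J(\Delta(\delta)g_0,s)=|z|^{2n-s_1-s_2-s_3}J(g_0,s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
Apply Theorem \ref{thm:FC} to the varieties of Lemma \ref{lem:triple}, and use \eqref{HA} and Lemma \ref{lem:C}.
\end{proof}

\section{Proofs of Theorem \ref{thm:false} and Theorem \ref{thm:undec}}\label{sec:proofs}

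\subsection{Curves with few points}

Write $h=\log H$. Call a projective variety $Z$ \textbf{sparse} if $Z(F)$ is infinite and there is a constant $c_Z$ with the following property. For every $r>0$ and all sufficiently large $y$, at most $c_Z$ rational points satisfy $|h(x)-y|\leq r$.

The next lemma is a variant of the classical gap theorems. We prove it by passing to a limit of translates, in the manner of \cite{BS}.

\begin{lem}\label{lem:gap}
If $Z$ is sparse then $\zeta_Z(s)$ converges for $\re(s)>0$, and it does not continue meromorphically across any point of the imaginary axis.
\end{lem}

\begin{proof}
The number of points with $h(x)$ in an interval of length $1$ is uniformly bounded, which gives convergence. If $\zeta_Z$ continues across a point of the axis, then it is holomorphic on some segment of the axis. Choose $0\neq\eta\in C_c^\infty(\RR)$ supported in that segment, and let $\widehat\eta(y)=\int\eta(\tau)e^{-i\tau y}d\tau$. Letting $\re(s)\to0^+$ gives
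$$
\sum_{x\in Z(F)}\widehat\eta(h(x)-y)=\int\zeta_Z(i\tau)\eta(\tau)e^{i\tau y}\,d\tau.
$$
This tends to $0$ as $y\to\infty$.

Choose points $x_j$ with $h(x_j)\to\infty$ such that the counting measures of the multisets $\{h(x)-h(x_j)\}$ converge vaguely to a measure $\nu$. By sparseness, $\nu$ is a sum of at least one and at most $c_Z$ point masses. The uniform bound above and the rapid decay of $\widehat\eta$ give $\int\widehat\eta(y'-y)\,d\nu(y')=0$ for all $y$. Hence $\eta\widehat\nu=0$. This is impossible, because $\widehat\nu$ is a nonzero entire function.
\end{proof}

\begin{lem}\label{lem:sparse}
Over every global field there is a sparse plane curve $\Gamma$ of degree $3$, $4$ or $5$. Over a function field we may also arrange that $\Gamma$ has $O(\log y)$ points with $h(x)\leq y$, and that $\Gamma(F)$ has $\gg\deg v$ distinct reductions modulo $v$.
\end{lem}

\begin{proof}
Over every number field there is an elliptic curve of rank exactly one \cite{KP,Zyw}. Embed it as a Weierstrass cubic. If $x_1$ generates the Mordell--Weil group modulo torsion and $x_0$ is torsion, then $h(jx_1+x_0)=cj^2+O(1)$ with $c>0$. So the curve is sparse.

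Now let $F$ have characteristic $p$. Choose a nonconstant $\theta\in F$ and $d\in\{4,5\}$ prime to $p$, and let
$$
\Gamma:\ \theta x_1^d+(1-\theta)x_2^d=x_3^d.
$$
Whenever $p^j\equiv1\pmod d$ it contains the point
\begin{align}\label{points}
\big(\theta^{(p^j-1)/d}:(1-\theta)^{(p^j-1)/d}:1\big).
\end{align}
Let $\mathcal C$ be the smooth projective curve with function field $\overline{\FF}_pF(\theta^{1/d},(1-\theta)^{1/d})$. Over this field $\Gamma$ becomes the Fermat curve, which is defined over $\FF_p$ and has genus at least $3$. Thus each $x\in\Gamma(F)$ gives a morphism from $\mathcal C$ to the Fermat curve, and $h(x)$ is a fixed positive multiple of its degree up to $O(1)$.

Each nonconstant morphism is a separable one followed by a power of Frobenius. By the de Franchis--Severi theorem \cite{Sam} there are only finitely many nonconstant separable morphisms between two given curves when the target has genus at least $2$. Apart from finitely many points, $\Gamma(F)$ is therefore contained in finitely many sequences whose $j$th terms have $h=cp^j+O(1)$ with $c>0$. This gives sparseness and the bound $O(\log y)$.

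Finally, for $\deg v$ large the reduction of \eqref{points} determines $\overline\theta^{\,p^j}$. These values include a fixed positive proportion of the conjugates of $\overline\theta$ over $\FF_p$. There are at least $\deg v/[F:\FF_p(\theta)]$ such conjugates.
\end{proof}

\subsection{The full flag variety}

\begin{lem}\label{lem:Borel}
Let $X\subseteq\Fl_{\mathbf d}$ be a Schubert variety and let $\widetilde X$ be its inverse image in the full flag variety. If $\widetilde X$ is continuable then so is $X$.
\end{lem}

\begin{proof}
Put $d_0=0$ and $d_{k+1}=N$. For a full flag $W'$ and $g\in\SL_N(\A)$ let $H_i=\|w_i'g\|$, with $H_0=H_N=1$. For $d_{j-1}<i<d_j$ let
$$
\eta_i=\frac{H_i}{H_{d_{j-1}}}\Big(\frac{H_{d_j}}{H_{d_{j-1}}}\Big)^{-(i-d_{j-1})/(d_j-d_{j-1})}.
$$
Define an affine map $s'=s'(s,\epsilon)$ by $\prod_iH_i^{-s_i'}=\prod_jH_{d_j}^{-s_j}\prod_i\eta_i^{-2-\epsilon}$. For $0<\epsilon<1$ and large $\re(s_j)$ it takes values in the domain of convergence in (E4), and
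$$
E_{\widetilde X}(g,s')=\sum_{W\in X(F)}\mathcal E(l_W(g),\epsilon)\prod_j\|w_jg\|^{-s_j}.
$$
Here $\mathcal E$ is the product over the blocks of the normalized series in (E4). The element $l_W(g)$ is the Levi component in the Iwasawa decomposition of $\delta g$, where $\delta\in\GL_N(F)$ carries a fixed coordinate flag to $W$.

Let $e=N-1-k$. By (E4), $\epsilon^e\mathcal E(l,\epsilon)$ tends to a constant $c>0$. Termwise comparison gives $\mathcal E(l,\epsilon)\ll\hgt l^r\mathcal E(1,\epsilon)$ for some $r$, uniformly in $\epsilon$. Taking $\delta$ in echelon form, we may assume that $\hgt\delta$ is bounded by a constant times a power of $\prod_j\|w_j\|$. Hence dominated convergence applies for large $\re(s_j)$, and
\begin{align}\label{limit}
\lim_{\epsilon\to0^+}\epsilon^eE_{\widetilde X}(\mu,s'(s,\epsilon))=cE_X(\mu,s).
\end{align}
If $\widetilde X$ is continuable, the function under the limit is meromorphic on $\CC^k\times\CC$. By \eqref{limit} the hyperplane $\epsilon=0$ is not part of its polar divisor. Its restriction to that hyperplane continues $cE_X(\mu,s)$.
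\end{proof}

Index the Schubert varieties of the full flag variety by the total orders $\prec$ on $\{1,\dots,N\}$. Thus $X_\prec$ is the closure of the $B$-orbit of the flag that adjoins the basis vectors in the order $\prec$.

\begin{lem}\label{lem:pattern}
Let $\prec_0$ be the restriction of $\prec$ to a set $\mathcal I$ of $N_0\geq2$ consecutive integers. If $X_\prec$ is continuable, then so is the Schubert variety $X_{\prec_0}$ for $\SL_{N_0}$.
\end{lem}

\begin{proof}
Let $Q=LU_Q$ be the parabolic subgroup whose blocks are $\mathcal I$ and singletons. Its orbits on full flags are indexed by the functions $\tau$ that record the positions of the indices outside $\mathcal I$. Let $i_1<\dots<i_{N_0}$ be the remaining positions. Put
$$
\lambda_i=s_i+\dots+s_{N-1}+i,\qquad s^\tau_j=\lambda_{i_j}-\lambda_{i_{j+1}}+1.
$$
Let $g\in\SL_{N_0}(\A)$, and let $z$ be central in $L(\A)$ with determinant $1$. Unfolding by means of Lemma \ref{lem:graded} and (E1) gives
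\begin{align}\label{const}
\int_{[U_Q]}E_{X_\prec}(uzg,s)\,du=\sum_\tau c_\tau(s)\chi_\tau(z,s)E_{Y_\tau}(g,s^\tau).
\end{align}
Here $c_\tau$ is a nonzero meromorphic function, and $Y_\tau$ is the variety of graded flags of $X_\prec$ in the orbit $\tau$. For the orbit $\tau_0$ that contains the open cell of $X_\prec$ we have $Y_{\tau_0}=X_{\prec_0}$.

The factor $\chi_\tau(z,s)$ is a quasi-character of $z$ and is entire in $s$. Suppose $z$ has the entry $y^{N_0}$ at one index $x\notin\mathcal I$, the entries $y^{-1}$ on $\mathcal I$, and $1$ elsewhere. Then $\chi_\tau(z,s)$ is $|y|$ raised to the power $\sum_j\lambda_{i_j}-N_0\lambda_{\tau(x)}$ plus a constant. The linear part of this exponent determines $\tau(x)$. So for each $\tau\neq\tau_0$ there is a $z_\tau$ with $\chi_\tau(z_\tau,s)\not\equiv\chi_{\tau_0}(z_\tau,s)$.

For each $\tau\neq\tau_0$, apply to \eqref{const} the operator of translation by $z_\tau$ minus multiplication by $\chi_\tau(z_\tau,s)$. Only the term $\tau_0$ survives, multiplied by a nonzero entire function. Hence $E_{X_{\prec_0}}(\mu,s^{\tau_0})$ extends meromorphically to $\CC^{N-1}$ for every $\mu$. The affine map $s\mapsto s^{\tau_0}$ is surjective. Restricting to an affine section through a point with large real parts completes the proof.
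\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:false}]
Apply Theorem \ref{thm:univ} to the curve $\Gamma$ of Lemma \ref{lem:sparse}. The left side of \eqref{main} has the form $E_X(\mu,s)$ because $[U]$ is compact. By Lemmas \ref{lem:C} and \ref{lem:gap} it is meromorphic for $\re(s_1+s_2+s_3)>2n$.

Suppose it continued across a boundary point. Then so would $\zeta_\Gamma(a(s_1+s_2+s_3-2n))$. A polar divisor has real codimension $2$, so this function would be holomorphic at some boundary point. Fixing $s_2$ and $s_3$, we contradict Lemma \ref{lem:gap}. This proves (1).

Let $N_0=9(3^{d-1}+1)\leq738$. By Lemma \ref{lem:Borel} some $X_{\prec_0}$ for $\SL_{N_0}$ is not continuable. The restrictions of a uniformly random order on $\{1,\dots,N\}$ to $\lfloor N/N_0\rfloor$ disjoint intervals of length $N_0$ are independent and uniform. If $X_\prec$ is continuable, Lemma \ref{lem:pattern} shows that none of them is $\prec_0$. This proves (2).
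\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undec}]
No algorithm decides whether a polynomial over a given global function field has a rational zero. This is due to Pheidas, Videla, Shlapentokh and Eisentr\"ager; see \cite{Shl,Eis}.

Given a nonconstant polynomial, let $Z$ be the hypersurface defined by its homogenization and let $Z'$ be the part of $Z$ at infinity. The function $\eta=\zeta_Z-\zeta_{Z'}$ vanishes identically if and only if the polynomial has no rational zero. Heights are multiplicative under the Segre embedding, so
$$
\eta\zeta_\Gamma=\zeta_{Z\times\Gamma}-\zeta_{Z'\times\Gamma}.
$$
By Lemmas \ref{lem:norm} and \ref{lem:triple} and Theorem \ref{thm:FC}, we can compute two expressions \eqref{diff} that equal $C(s)$ times $\eta$ and $\eta\zeta_\Gamma$ respectively, evaluated at $a(s_1+s_2+s_3-2n)$. The data $a$, $n$ and $C$ may differ between the two.

If $\eta=0$ both expressions vanish. If $\eta\neq0$ they cannot both be meromorphic on $\CC^3$, since $\zeta_\Gamma$ would then be meromorphic on $\CC$. So an algorithm for either question in the theorem would decide whether $\eta=0$.
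\end{proof}

\section{On the choice of basic functions}\label{sec:weights}

In this section $F$ is a function field and we use the notation of \S\ref{ssec:PS}. Let $\Gamma$ be the curve of Lemma \ref{lem:sparse}, and let $X$ and $\gamma$ be attached to it as in \S\ref{sec:FC}. Write $\gamma=b_1\kappa$ with $b_1\in(B\cap L)(\A)$ and $\kappa\in K\cap L(\A)$. Thus $X\gamma=X\kappa_v$ over each $F_v$.

\begin{lem}\label{lem:smooth}
For all $x\in\Gamma(F)$ and all $v$ one has $W(A_x)\kappa_v^{-1}\in X^{\sm}(\OO_v)$.
\end{lem}

\begin{proof}
Let $X_i^\circ\subseteq X_i$ be the open locus where the inequalities in the proof of Lemma \ref{lem:triple} are equalities. It is an orbit of a parabolic subgroup. By Lemma \ref{lem:graded}, $\gr^{-1}(X_1^\circ\times X_2^\circ\times X_3^\circ)$ is an open orbit in $X$, so it is smooth.

It therefore suffices to check that those inequalities remain equalities when $A_x$ and the reference subspaces are reduced modulo $v$. The reduction of $A_x$ is $\overline x\otimes\FF_v^a$, so this is clear for every subspace except $\Lambda$. The reduction of $\Lambda$ lies in $(1\otimes\pi)^{-1}(\Sigma)$, which is defined over $\FF_p$. By the end of the proof of Lemma \ref{lem:triple}, this space meets $\overline x\otimes\FF_v^a$ in dimension exactly $2$.
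\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
Compare the two counts in Lemma \ref{lem:sparse}. They give a constant $c_1>0$ such that, for $\deg v_0$ large, there is an $x_0\in\Gamma(F)$ with
\begin{align}\label{large}
h(x)\geq\exp(c_1\deg v_0)\quad\textrm{for all }x\in\Gamma(F)\textrm{ with }x\equiv x_0\bmod v_0.
\end{align}
Let $\varphi$ be the characteristic function of the $U(\FF_{v_0})$-orbit of the reduction of $W(A_{x_0})\kappa_{v_0}^{-1}$. For $u\in U(\A)$ the element $b(u):=\gamma ug_0\kappa^{-1}$ lies in $B(\A)$. Consider
$$
\Theta:=\int_{[U]}E^\omega(b(u),\varphi)\overline\Psi(u)\,du.
$$
Let $\widehat\OO=\prod_v\OO_v$. The integrand is right invariant under $g_0U(\widehat\OO)g_0^{-1}$. So $\Theta$ is a linear combination of the $E^\omega(b,\varphi)$ for $b$ in a finite set $\mathcal B$ that does not depend on $\omega$, $v_0$ or $\varphi$.

We unfold $\Theta$ as in the proof of Theorem \ref{thm:FC}, one coefficient of $T$ at a time. This is legitimate because each coefficient involves only flags of bounded height. Put
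$$
\widetilde\omega(W)=\varphi\big(\overline{W_{v_0}\kappa_{v_0}^{-1}}\big)\prod_v\omega_v(W_v\kappa_v^{-1})
$$
for an adelic flag $W=(W_v)$. This factor depends only on the flag, so Lemma \ref{lem:relevant} again leaves one term for each $x\in\Gamma(F)$. Choose $\kappa_x$ in the maximal compact subgroup of $\SL_n(\A)$ with $A_0\kappa_x=A_x$. The changes of variables in Theorem \ref{thm:FC} and Lemma \ref{lem:C} turn the term for $x$ into a positive constant times
\begin{align}\label{term}
|\mathfrak c|^{-2ns}H(x)^{a(2n-3s)}\int_{U_R(\A)}\widetilde\omega\big(W(A_0)u\Delta(\kappa_x)\big)f_s(u)\overline\Psi(g_0ug_0^{-1})\,du.
\end{align}

Suppose first that the integrand is nonzero at some $u$. Then the flag in \eqref{term} is an $\OO_{v_0}$-point of the orbit $W(A_0)Q$. On this orbit $\gr$ is a morphism defined over $\FF_p$, so it commutes with reduction. Hence $A_x\equiv A_{x_0}$. Thus \eqref{term} vanishes unless $x\equiv x_0\bmod v_0$.

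Now suppose $x\equiv x_0\bmod v_0$. If $u\notin U_R(\widehat\OO)$ then $f_s(u)$ is a positive power of $T$. If $u\in U_R(\widehat\OO)$ then the integrand has constant term $1$ by Lemma \ref{lem:smooth}. So the integral is a power series in $T$ with positive constant term.

The leading terms therefore cannot cancel, and $\Theta\neq0$. By \eqref{large} its order of vanishing at $T=0$ is $\gg\exp(c_1\deg v_0)$. But a nonzero linear combination of $|\mathcal B|$ rational functions of degree at most $r$ vanishes to order at most $|\mathcal B|r$. The theorem follows with any $c<c_1$.
\end{proof}

\section{On Schubert varieties in Grassmannians}\label{sec:Gr}

For $I\subset\Omega=\{1,\dots,N\}$ of size $a$ let $e_I=\bigwedge_{i\in I}e_i$ and
$$
R=\{(i,j)\in I\times I^c:i<j\}.
$$
The group $U_R$ is abelian, and it acts simply transitively on the Schubert cell of $e_I$. For $\xi\in F^R$ let $\psi_\xi(u)=\psi(\sum\xi_{ij}u_{ij})$ and $H(\xi)=\prod_v\max(1,\max_{i,j}|\xi_{ij}|_v)$. We view $\xi$ as an $I\times I^c$ matrix. It is a \textbf{rook placement} if its entries are $0$ and $1$, with at most one $1$ in each row and column.

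\begin{lem}\label{lem:rook}
Let $B_I=B\cap(\GL(F^I)\times\GL(F^{I^c}))$.
\begin{enumerate}
\item For each $\xi\in F^R$ there are a rook placement $\xi_0\in F^R$ and $b_\xi\in B_I(F)$ with $\psi_\xi(u)=\psi_{\xi_0}(b_\xi ub_\xi^{-1})$. One can arrange that $\hgt{b_\xi}\ll H(\xi)^r$, with $r$ depending only on $N$.
\item If $\xi_0$ is a rook placement then $\psi_{\xi_0}$ is the character $\Psi$ of an admissible triple $(\beta,t,R)$, where $\beta$ is $1$ on $I$ and $2$ on $I^c$.
\end{enumerate}
\end{lem}

\begin{proof}
An element $(b',b'')\in B_I$ normalizes $U_R$ and acts on the off-diagonal block by $y\mapsto b'yb''^{-1}$. Gaussian elimination writes ${}^t\xi=b''^{-1}\,{}^t\xi_0\,b'$, with $b',b''$ upper triangular and $\xi_0$ a rook placement on $I\times I^c$. Entries of $\xi_0$ outside $R$ do not affect the character, so we discard them. The elimination uses a bounded number of field operations, which gives the height bound. This proves (1).

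For (2), set $t(i)=-j$ if $\xi_0$ has a $1$ at $(i,j)$, and set $t(x)=-x$ for all other $x$. The chains are singletons and the pairs $\{i,j\}$ marked by $\xi_0$. So (A1) holds and $\Psi=\psi_{\xi_0}$. Let $i\in I$ and $j\in I^c$. If $t(i)>t(j)$ then $i\leq-t(i)<j$, and if $t(i)=t(j)$ then $(i,j)$ is marked. This gives (A2). If $i<j$ and $t(i)<t(j)$ then $-t(i)>j>i$, so $i^+$ exists. This gives (A3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Gr}]
Since $X$ is a finite disjoint union of cells, it suffices to treat the cell of $e_I$. Let $f_s(g)=\phi(e_Ig)\|e_Ig\|^{-s}$. For large $\re(s)$, Fourier expansion on $[U_R]$ gives
\begin{align}\label{Poisson}
\sum_{u\in U_R(F)}f_s(ug)=\sum_{\xi\in F^R}J_\xi(g,s),\qquad J_\xi(g,s):=\int_{U_R(\A)}f_s(ug)\overline\psi_\xi(u)\,du.
\end{align}
The function $f_s$ is left invariant under $B_I(F)$. So Lemma \ref{lem:rook}(1) gives
$$
J_\xi(g,s)=J_{\xi_0}(b_\xi g,s).
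$$
There are finitely many rook placements, and each $J_{\xi_0}$ is a meromorphic family by Lemma \ref{lem:rook}(2) and Proposition \ref{prop:mero}. In particular all the $J_\xi$ have a common local denominator $D$.

Let $g$ lie in a compact set. We have $J_\xi(ug,s)=\psi_\xi(u)J_\xi(g,s)$, and all the $J_\xi$ are right invariant under the same compact open subgroup. Hence $J_\xi(g,s)$ vanishes unless $\xi$ lies in a fixed compact open subgroup of $(\A^\infty)^R$. Over a function field the right side of \eqref{Poisson} is then a finite sum of rational functions.

Over a number field $\xi$ is confined to a lattice in $F_\infty^R$, on which $H(\xi)$ is bounded by a power of $2+|\xi|$. By \eqref{umg} and Lemma \ref{lem:rook}(1), locally in $s$,
$$
|D(s)\,\partial J_\xi(g,s)|\ll_\partial(2+|\xi|)^{r'}
$$
with $r'$ independent of $\partial$. Differentiating $J_\xi(ug,s)=\psi_\xi(u)J_\xi(g,s)$ in $u$ now gives $|D(s)J_\xi(g,s)|\ll_l(2+|\xi|)^{r'-l}$ for every $l$. So after multiplication by $D$, the right side of \eqref{Poisson} converges uniformly near any point of $\CC$.
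\end{proof}

\begin{rem}
The proof rests on the fact that $B_I$ has finitely many orbits on the characters of the cell. For flags with three steps the corresponding linear algebra includes the relative position of three flags in $F^n$, and Lemma \ref{lem:triple} shows how much this can encode.
\end{rem}

\end{document}
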